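\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Oscillons in nonlinear Faraday resonance:\\
stability at and beyond the collapse threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-dimensional soliton of the parametrically driven damped nonlinear Schr\"odinger equation attracts all nearby solutions, up to a translation, once the damping $\gamma$ exceeds a finite threshold. The threshold obeys a minimum principle and an explicit bound: $\gamma\ge 4.7$ suffices for every driving strength in the interval $\gamma<h<\sqrt{1+\gamma^2}$. The method also gives stable three-dimensional solitons, for the critical power of the nonlinearity and for a range of supercritical powers. The proofs use no numerical information on the soliton or its spectrum.
\end{abstract}

\maketitle

Vertically shaken layers of grains and liquids support localised oscillating excitations known as oscillons \cite{exp}. Barashenkov, Alexeeva and Zemlyanaya \cite{BAZ} modelled them by solitons of the parametrically driven damped nonlinear Schr\"odinger (NLS) equation, and concluded that strong damping stabilises the soliton in 2D but not in 3D. Near the edge of the existence domain they used a perturbation expansion, whose decisive sign in 2D was found numerically. Elsewhere they computed the eigenvalues. A Gaussian ansatz supplied the qualitative picture \cite{BAZ,Alexeeva}.

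To our knowledge, proofs of stability have so far been confined to one dimension; see \cite{1D} for the cubic equation and its strongly damped limit. For the nonlinearity $|\psi|^q\psi$ on the line, Hu and Shen \cite{HS} recently proved spectral stability at small $h^2-\gamma^2$ and characterised the first instability threshold, for the subcritical powers $2\le q<4$. Carre\~no-Navas, Alvarez-Nodarse and Quintero \cite{CAQ} gave an analytical argument that the oscillatory instability of subcritical 1D solitons can be removed by damping, and observed stabilisation numerically for $q\ge4$. In arbitrary dimension, Carre\~no-Navas \cite{CN} analysed the angular sectors and the bifurcations from zero eigenvalue, completing the stability boundaries numerically.

In this Letter we prove nonlinear stability at and above the critical power, where the undamped undriven soliton is destroyed by collapse. The proof for the planar oscillon is not perturbative, and covers all driving strengths between the appearance of the soliton and the instability of its background.

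The model is
\begin{equation}
i\psi_t+\nabla^2\psi+2|\psi|^q\psi-\psi=h\psi^*-i\gamma\psi,
\qquad {\bf x}\in\mathbb R^D,\quad \gamma>0.
\label{nls}
\end{equation}
The Faraday problem of \cite{BAZ} has $q=2$. We assume throughout that
\begin{equation}
q\ge2\quad(D=1,2)\qquad\text{or}\qquad \tfrac43\le q<4\quad(D=3).
\label{range}
\end{equation}
This includes all critical ($q=4/D$) and supercritical ($q>4/D$) powers for which solitons exist in $D\le3$. Let $\beta=\sqrt{h^2-\gamma^2}$ and $he^{2i\theta}=\beta+i\gamma$. The soliton in question is
\[
\psi^+=\Big(\frac{1+\beta}{2}\Big)^{1/q}e^{-i\theta}\,Q\big(\sqrt{1+\beta}\,r\big),
\qquad \nabla^2Q-Q+Q^{q+1}=0,
\]
where $Q(r)$ is the positive decaying radial solution. (In 1D, ``radial'' means even.) The companion soliton $\psi^-$ is always unstable, and for $\beta>1$ so is the zero background \cite{BAZ,CN}. We therefore take $0<\beta<1$, that is, $\gamma<h<\sqrt{1+\gamma^2}$. We call $\psi^+$ {\it asymptotically stable} if every solution starting sufficiently close to it in the Sobolev space $H^2$ exists for all $t>0$ and converges exponentially in $H^2$ to a translate of $\psi^+$.

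Our results are the following.

(i) {\it For each $\beta\in(0,1)$ there is a threshold $\gamma_c(\beta)\in[0,\infty]$ such that $\psi^+$ is asymptotically stable for $\gamma>\gamma_c$ and has an exponentially growing linear mode for $\gamma<\gamma_c$. When $0<\gamma_c<\infty$, it is given by the minimum principle (\ref{min}) below.}

(ii) {\it If $q\le4/D$, then $\gamma_c$ is bounded on $(0,1)$. For the planar oscillon, $D=q=2$,}
\begin{equation}
\gamma_c^2(\beta)\le\tfrac1{15}(1+\beta)(106+58\beta)<22 .
\label{main}
\end{equation}
{\it In this case $\gamma_c$ stays bounded away from zero and below $\sqrt2$ as $\beta\to0$.}

(iii) {\it In 3D, $\gamma_c$ is finite for the supercritical powers $\frac43<q\le\frac75$ if $\beta\ge\frac25$, and for $q=\frac32$ if $\beta\ge0.99$. For $q=2$ and $\beta\le\frac4{15}$ it is infinite.}

We start with the linearisation. Remove the constant prefactor of $\psi^+$ from $\psi$, and use $(1+\beta)t$ and $\sqrt{1+\beta}\,{\bf x}$ as the new time and coordinates. Equation (\ref{nls}) becomes
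\begin{equation}
i\Phi_t+\nabla^2\Phi-\Phi+|\Phi|^q\Phi=(2\Gamma-i\epsilon)\,{\rm Im}\,\Phi,
\qquad \Gamma=\frac{\gamma}{1+\beta},\quad
\epsilon=\frac{2\beta}{1+\beta}\in(0,1).
\label{scaled}
\end{equation}
With $\Phi=Q+u+iv$ and $V=Q^q$, the linear terms give
\begin{equation}
u_t=Av,\qquad v_t=-Bu-2\Gamma v,
\label{lin}
\end{equation}
where
\[
A=L_0-\epsilon,\qquad B=L_0-qV,\qquad L_0=-\nabla^2+1-V .
\]
A mode proportional to $e^{\mu t}$ satisfies
\begin{equation}
Tu=zu,\qquad T=AB,\qquad \mu^2+2\Gamma\mu+z=0 .
\label{ev}
\end{equation}
This is the reduction of \cite{BBK}; the operator $T$ depends on $\epsilon$ but not on $\Gamma$. Both roots $\mu=-\Gamma\pm\sqrt{\Gamma^2-z}$ have negative real parts if
\begin{equation}
4\Gamma^2\,{\rm Re}\,z>({\rm Im}\,z)^2,
\label{parabola}
\end{equation}
and one has a positive real part if the opposite strict inequality holds.

We normalise the scalar product as $\langle f|g\rangle=\int f^*g\,d{\bf x}/\int Q^2d{\bf x}$ and write $\langle g\rangle=\langle Q|gQ\rangle$. The following facts are standard \cite{Weinstein,CGNT,Cazenave}. The function $w=-Q'/Q$ is positive for $r>0$, vanishes linearly at $r=0$ and tends to 1 at infinity. The profile $Q$ minimises the quotient
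$\|\nabla f\|_2^{Dq/2}\|f\|_2^{2+q-Dq/2}/\|f\|_{q+2}^{q+2}$, and
\begin{equation}
a\equiv\langle V\rangle=\frac{2(q+2)}{2(q+2)-Dq},\qquad \langle w^2\rangle=a-1 .
\label{poh}
\end{equation}
Both $L_0$ and $B$ have essential spectrum $[1,\infty)$, and $\langle Qg|L_0Qg\rangle=\langle|\nabla g|^2\rangle$. The operator $B$ has exactly one negative eigenvalue, with a radial eigenfunction, and its kernel is spanned by the $\partial_jQ$.

The first step is to show that $L_0$ has no eigenvalues in $(0,1)$, so that
\begin{equation}
L_0\ge1\quad\text{on the orthogonal complement of }Q .
\label{gap}
\end{equation}
For the angular modes in 2D this was checked numerically in \cite{BAZ}. For $D=3$, $q=2$ it is part of the gap property established in \cite{gap}. Our argument uses the Riccati equation for $w$ and its derivative:
\begin{equation}
w'+\frac{D-1}{r}\,w=w^2+V-1,\qquad -\nabla_1^2w=(qV-2w')\,w .
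\label{ric}
\end{equation}
Here $\nabla_1^2=\partial_r^2+(D-1)(r^{-1}\partial_r-r^{-2})$ is the Laplacian on the first angular harmonic, and we have used $V'=-qVw$. Note that an operator $-\nabla_1^2+U(r)$ with bounded $U$ is nonnegative whenever $(-\nabla_1^2+U)w\ge0$. Indeed, its quadratic form on $wg$ equals $\int[w^2g'^2+g^2w(-\nabla_1^2+U)w]\,d{\bf x}$.

Suppose that $L_0\phi=E\phi$ with radial $\phi$ and $0<E<1$. We apply a Darboux transformation, as is done in 1D in \cite{CGNT}. The function $\chi=\phi'+w\phi$ is nonzero and satisfies $(-\nabla_1^2-V+2w')\chi=(E-1)\chi$. By (\ref{ric}), the operator on the left takes $w$ to $(q-1)Vw\ge0$. It is therefore nonnegative, a contradiction.

For nonradial functions it suffices to prove $-\nabla_1^2-V\ge0$, since higher harmonics have larger centrifugal terms. Put $G=w/r-w'=-r(w/r)'$ and $F=qV/(q+2)-w'$. The second equation in (\ref{ric}) gives
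\[
(r^DQ^2G)'=r^DQ^2w\,(qV-2w/r),\qquad (Q^2F)'=-(D-1)Q^2G/r .
\]
Assume that $G<0$ on some maximal interval. The function $r^DQ^2G$ vanishes at both of its ends, which may be $0$ or $\infty$. Its derivative must then be negative at one point and positive at a later one. This is impossible, because $w/r$ increases on the interval and so $qV-2w/r$ decreases. Thus $G\ge0$. It follows that $Q^2F$ is nonincreasing; since it tends to zero, $F\ge0$. Hence
\[
(-\nabla_1^2-V)w=[(q-1)V-2w']\,w\ge\frac{(q-2)(q+1)}{q+2}\,Vw ,
\]
which proves (\ref{gap}) for $q\ge2$.

For the remaining powers in 3D we use the bound of Glaser, Martin, Grosse and Thirring \cite{GMGT}: $-\nabla_1^2-V\ge0$ if $\|V\|_{3/2}\le3(3\pi/2)^{4/3}$, a number greater than 23. Comparing the quotient minimised by $Q$ with its value on a Gaussian, we get
\[
\int Q^2d{\bf x}\le a^{2/q}\Big[\frac{3\pi}{2(a-1)}\Big]^{3/2}\Big(1+\frac q2\Big)^{3/q}.
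\]
Since $0\le\frac32-\frac2q<1$, Jensen's inequality gives $\int V^{3/2}d{\bf x}\le a^{3/2-2/q}\int Q^2d{\bf x}$. Together with (\ref{poh}) this yields
$\|V\|_{3/2}\le\pi(1+2/q)(1+q/2)^{2/q}<\frac52\pi e<22$, and (\ref{gap}) is proved.

By (\ref{gap}), $A$ is invertible and has a single negative eigenvalue: $AQ=-\epsilon Q$. On the nonradial harmonics $A>0$ and $B\ge0$, so there $z=\langle u|Bu\rangle/\langle u|A^{-1}u\rangle\ge0$, with $z=0$ only for the translations. Only radial modes can grow.

We now restrict to radial functions lying in all Sobolev spaces, where $A$, $B$ and $T$ are all invertible. Define the real quadratic forms $n_k(u)=\langle u|A^{-1}T^ku\rangle$:
\[
n_0=\langle u|A^{-1}u\rangle,\quad n_1=\langle u|Bu\rangle,\quad
n_2=\langle Bu|ABu\rangle,\quad n_3=\langle ABu|BABu\rangle .
\]
We claim that $T$ has nonzero eigenvalues $z_1,z_2$, either complex conjugate (possibly real and equal) or both negative, such that
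\begin{equation}
n_{k+2}(u)-2Xn_{k+1}(u)+Zn_k(u)\ge0,\qquad
X=\tfrac12(z_1+z_2),\quad Z=z_1z_2>0,
\label{key}
\end{equation}
for all $u$ and $k=0,1$. Moreover, if $X>0$, all other eigenvalues of $T$ are positive. The inequality is an instance of the classical definitisability of self-adjoint operators in Pontryagin spaces \cite{Langer}. Its use here is that any trial function restricts the location of $z_1$ and $z_2$.

To prove the claim, note that $n_0$ on $H^{-1}$ and $n_1$ on $H^1$ are nondegenerate forms with one negative square. In each of these spaces $T^{-1}$ is bounded and self-adjoint with respect to the form. By Pontryagin's theorem \cite{Pontryagin}, such an operator has an eigenvector on which the form is nonpositive. The eigenvectors are smooth and satisfy $n_1=zn_0$. Recall also that such a form cannot be nonpositive on a two-dimensional subspace. Hence a vector orthogonal to a nonpositive vector $\phi\ne0$ is positive, unless it is a multiple of $\phi$, in which case the form vanishes on it.

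Suppose first that some eigenvector $\phi$, with eigenvalue $z$, is nonpositive for both forms. Take $z_1=z$ and $z_2=z^*$. For any $u$, the vector $f=(T-z^*)u$ is orthogonal to $\phi$ in both forms. So $n_k(f)\ge0$ for $k=0,1$, and this is (\ref{key}). An eigenvector with an eigenvalue other than $z,z^*$ is itself such an $f$ and is not a multiple of $\phi$. Both forms are positive on it, and so is its eigenvalue $n_1/n_0$.

Otherwise the theorem gives an eigenvector with $n_0<0<n_1$ and another with $n_1<0<n_0$. Their eigenvalues $z_1,z_2$ are negative, so $X<0$. The forms are indefinite, hence nondegenerate, on the plane spanned by these vectors. They define the same orthogonal complement, which is invariant under $T$. On this complement $n_0,n_1\ge0$, and also $n_{k+2}(u)=n_k(Tu)\ge0$. Thus all three terms in (\ref{key}) are nonnegative there. The component of $u$ in the plane does not contribute to (\ref{key}), being annihilated by $(T-z_1)(T-z_2)$. This proves the claim.

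If $X\le0$, the eigenvalue $z_1$ produces a growing mode for every $\Gamma$, and we set $\gamma_c=\infty$. If $X>0$, the criterion (\ref{parabola}) has to be tested only on $z_1=z_2^*$, and the threshold is
\begin{equation}
\gamma_c=(1+\beta)\Gamma_c,\qquad \Gamma_c^2=\frac{Z-X^2}{4X}.
\label{gc}
\end{equation}
For $\gamma<\gamma_c$ there is a growing mode. For $\gamma>\gamma_c$, the only eigenvalue of (\ref{lin}) with ${\rm Re}\,\mu\ge0$ is $\mu=0$. We postpone the passage to nonlinear stability, and first estimate $\gamma_c$.

Take any $u$ for which $n_0,n_1,n_2$ are negative, and put $c=n_1/n_0$, $d=\sqrt{n_2/n_0}$. Then (\ref{key}) reads $Z\le2cX-d^2$. It forces $X>0$ and $Z-X^2\le2(c-d)X$, so $\Gamma_c^2\le(c-d)/2$. When $0<\gamma_c<\infty$ this bound is attained:
\begin{equation}
\gamma_c^2=\frac{(1+\beta)^2}{2}\,
\min_{n_0,n_1,n_2<0}\left(\frac{n_1}{n_0}-\sqrt{\frac{n_2}{n_0}}\right).
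\label{min}
\end{equation}
Indeed, $z_1$ is then nonreal, and all $n_k$ vanish on its eigenvector $\phi$. We have $\langle\phi^*|A^{-1}\phi\rangle\ne0$, for otherwise $n_0$ would vanish on a plane. For $u={\rm Re}(\zeta\phi)$ we get $n_k=\frac12{\rm Re}(\zeta^2z_1^k\langle\phi^*|A^{-1}\phi\rangle)$. So (\ref{key}) is an equality, and $n_0,n_1$ can be prescribed by choosing $\zeta\in\mathbb C$. The choice $n_0=-1$, $n_1=-(Z+X^2)/(2X)$ gives $n_2=-X^2$ and reproduces (\ref{gc}).

Two explicit trial functions are enough to show that the threshold is finite. One is $Q$. The other comes from the scaling symmetry:
\begin{equation}
S=-\frac Qq-\frac{rQ'}{2}=mQ+\tfrac18L_0(r^2Q),\qquad BS=Q,\qquad
m=\langle Q|S\rangle=\frac D4-\frac1q .
\label{S}
\end{equation}
Introduce $b=qa$, $a_2=\langle V^2\rangle$ and $J=\langle V^2w^2\rangle$, and recall that $BQ=-qVQ$. For $u=S$ we have $(n_1,n_2,n_3)=(m,-\epsilon,-b\epsilon^2)$. For $u=Q$ we have $(n_0,n_1,n_2)=(-1/\epsilon,-b,N)$, where $N=q^4J-\epsilon q^2a_2$. Thus (\ref{key}) gives
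\begin{equation}
2\epsilon X\ge b\epsilon^2-mZ,\qquad Z\le\epsilon(N+2bX).
\label{two}
\end{equation}
If $q\le4/D$, then $m\le0$ and so $X\ge b\epsilon/2>0$. Substituting in (\ref{gc}), we find that for any $\bar N\ge\max(N,0)$
\begin{equation}
\Gamma_c^2\le\frac{\epsilon\bar N}{4X}+\frac{b\epsilon}{2}-\frac X4
\le\frac{\bar N}{2b}+\frac{3b\epsilon}{8}.
\label{sub}
\end{equation}
With $\bar N=q^4J$ this proves the first assertion of (ii). If $m>0$, we eliminate $Z$ from (\ref{two}) and obtain $2(1+bm)X\ge b\epsilon-mN$. Therefore
\begin{equation}
\gamma_c<\infty\quad\text{whenever}\quad b\epsilon>mN .
\label{super}
\end{equation}

It remains to bound $a_2$ and $J$. For $a_2$ we use integral identities in the manner of Gidas and Spruck \cite{GS}. Integration by parts and (\ref{ric}) give
\begin{equation}
\langle g'w\rangle=\langle g\,(w^2+1-V)\rangle
\label{parts}
\end{equation}
for smooth radial $g$ of polynomial growth. Let $P=\langle Vw^2\rangle$. The choices $g=V$, $V^2$ and $w^2$ yield
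\[
a_2=a+(1+q)P,\qquad \langle V^3\rangle=a_2+(1+2q)J,\qquad
2\langle w^2w'\rangle=\langle w^4\rangle-\langle w^2(V-1)\rangle .
\]
Multiplying the second equation in (\ref{ric}) by $Q^2w$ and integrating, we get $qP=\langle w'^2+(D-1)w^2/r^2\rangle$. We eliminate $w/r$ using the first equation in (\ref{ric}), and then $\langle w^2w'\rangle$. The terms in $w^4$ cancel, leaving
\[
(D-1)qP=\big\langle Dw'^2-2(V-1)w'+(V-1)^2+3w^2(V-1)\big\rangle .
\]
The first three terms on the right add up to at least $(1-1/D)(V-1)^2$. Since $\langle(V-1)^2\rangle=(1+q)P-(a-1)$ and $\langle w^2(V-1)\rangle=P-(a-1)$, this is a linear inequality for $P$. It gives
\begin{equation}
a_2\le a+\frac{(1+q)(4D-1)(a-1)}{4D-1-(D-1)^2q},
\label{a2}
\end{equation}
provided that the denominator is positive.

For $J$, consider the matrix of the form $n_1$ on the functions $Q$, $S$ and $VQ$:
\[
\begin{pmatrix}
-b&1&-qa_2\\ 1&m&a\\ -qa_2&a&-q[(1+q)J+a_2]
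\end{pmatrix}.
\]
(The last entry is $q^2J-q\langle V^3\rangle$.) This matrix has exactly one negative eigenvalue, because $-b<0$ and $B$ has only one. Its determinant is therefore nonpositive, which means that
\begin{equation}
(1+bm)\,[(1+q)J+a_2]\le2aa_2+mq\,a_2^2-a^3 .
\label{J}
\end{equation}

For the planar oscillon, $m=0$, $a=2$ and $b=4$. Equations (\ref{a2}) and (\ref{J}) reduce to $a_2\le\frac{31}5$ and $J\le a_2-\frac83$, whence
\[
N\le(16-4\epsilon)a_2-\tfrac{128}{3}\le\tfrac{848}{15}-\tfrac{124}{5}\epsilon .
\]
By (\ref{sub}), $\Gamma_c^2\le\frac{106}{15}-\frac85\epsilon$. In the original variables this is (\ref{main}).

Near $\beta=0$ two further trial functions give more. Let $W=\langle r^2\rangle$. By (\ref{S}), $L_0(r^2Q)=8S$ and $\langle r^2Q|S\rangle=W/2$. First choose $u$ with $Bu=Q-\frac\epsilon4r^2Q$. Then $ABu=-\epsilon(Q+2S)+O(\epsilon^2)$, and
\[
n_1=-\tfrac14\epsilon W+O(\epsilon^2),\qquad n_2=-\epsilon+O(\epsilon^2),\qquad
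n_3=\epsilon^2(4-b)+O(\epsilon^3)=O(\epsilon^3).
\]
Since $X\ge2\epsilon$, (\ref{key}) gives $\Gamma_c^2\le Z/(4X)\le2/W+O(\epsilon)$. Here $W>1$ by the Schwarz inequality, because $\langle rw\rangle=\langle w^2\rangle=1$ and $w$ is not proportional to $r$. So the value $\sqrt2$, obtained in \cite{BAZ} from the Gaussian approximation, is a true upper bound for small $\beta$.

Next choose $Bu=r^2Q$. Now $n_1$ does not depend on $\epsilon$, while $n_2=4W+O(\epsilon)$ and $n_3=-16W\epsilon+O(\epsilon^2)$. For small $\epsilon$, (\ref{key}) forces $n_1>0$ and $Z/(4X)\ge2W/n_1+O(\epsilon)$. Also $X\to0$, since $X^2\le Z\le\epsilon(N+2bX)$. By (\ref{gc}), $\gamma_c$ stays away from zero, and the estimates in (ii) are complete.

We turn to three dimensions. For $\frac43<q\le\frac75$ we have $0<m\le\frac1{28}$, $mq\le\frac1{20}$, $a\le\frac{34}{13}$ and $b\ge\frac{10}3$. The right side of (\ref{a2}) increases with $q$, so $a_2<10.52$. Dropping the factor $1+bm$ in (\ref{J}), we get
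\[
(1+q)J\le10.52\,(2a-1)+\tfrac1{20}(10.52)^2-a^3<32.2,
\]
as the middle expression increases with $a$ for $a\le\frac{34}{13}$. Hence $N<q^4J<51.6$ and $mN<1.85$. If $\beta\ge\frac25$, then $\epsilon\ge\frac47$ and $b\epsilon>1.9$, so (\ref{super}) applies.

For $q=\frac32$ we have $m=\frac1{12}$, $a=\frac{14}5$, $b=\frac{21}5$ and $a_2\le12.7$. The upper bound on $N$ that follows from (\ref{J}) increases with $a_2$, and gives $N<78.3-28.5\epsilon$. So (\ref{super}) holds when $78.9\epsilon\ge78.3$, and in particular when $\beta\ge0.99$.

For the cubic soliton in 3D we use (\ref{key}) with $k=0$ and $u=S$. Here $n_1=m=\frac14$ and $n_2=-\epsilon$. By (\ref{gap}), $A^{-1}\le(1-\epsilon)^{-1}L_0^{-1}$ on the complement of $Q$, so (\ref{S}) gives
\[
16\,n_0\le-\frac1\epsilon+\frac{W}{1-\epsilon},\qquad W=\langle r^2\rangle .
\]
If $\epsilon(1+W)\le1$, then $n_0\le0$ and (\ref{key}) forces $X<0$. To bound $W$, let $U=\langle r^2V\rangle$. Equation (\ref{parts}) with $g=r^2$ gives $\langle r^2w^2\rangle=3-W+U$. Integrating $(Q'^2-Q^2+\frac12Q^4)'=-4Q'^2/r$ against $r^5dr$ gives $\langle r^2w^2\rangle=5W-\frac52U$. Thus $6W=3+\frac72U$. Finally, $0\le\sum_j\langle x_jQ|Bx_jQ\rangle=3-2U$, so $W\le\frac{11}8$. No damping can therefore stabilise this soliton when $\epsilon\le\frac8{19}$, that is, when $\beta\le\frac4{15}$. This proves (iii).

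To finish (i), we show that $\gamma>\gamma_c$ implies asymptotic stability. Write (\ref{lin}) as $f_t={\cal L}f$ with $f=(u,v)$, and set
\[
{\cal E}=\langle u|Bu\rangle+\langle v|Av\rangle+\delta\langle u|v\rangle .
\]
Along real solutions,
\[
{\cal E}_t=-(4\Gamma-\delta)\langle v|Av\rangle-\delta\langle u|Bu\rangle
-2\Gamma\delta\langle u|v\rangle .
\]
The forms of $A$ and $B$ are coercive in $H^1$ up to terms of finite rank. So for small $\delta>0$ there are constants $C,\eta>0$ and a finite-rank projection $\Pi$ such that
\[
\|f\|_{H^1}^2\le C{\cal E}+C\|\Pi f\|^2,\qquad
{\cal E}_t\le-2\eta{\cal E}+C\|\Pi f\|^2 ,
\]
where $C$ may differ between occurrences. Consequently
\[
\|f(t)\|_{H^1}^2\le Ce^{-2\eta t}\|f(0)\|_{H^1}^2
+C\|\Pi f(t)\|^2+C\int_0^t\|\Pi f(t')\|^2dt' .
\]
The last two terms tend to zero along any sequence of initial data converging weakly to zero. Hence $e^{t{\cal L}}$ lies within $Ce^{-\eta t}$ of the compact operators on $H^1$. For such a (quasi-compact) semigroup, the spectrum of the generator in ${\rm Re}\,\mu\ge0$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the complementary part of the semigroup decays exponentially \cite{EN}.

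For $\gamma>\gamma_c$ the only such eigenvalue is $\mu=0$, with eigenvectors $(u_0,0)$, where $u_0={\bf y}\cdot\nabla Q$. A generalised eigenvector would satisfy $Av=u_0$ and $Bu=-2\Gamma v$. This requires $\langle u_0|A^{-1}u_0\rangle=0$, contrary to (\ref{gap}). Therefore $e^{t{\cal L}}$ converges exponentially, in operator norm, to a projection $\Pi_0$ onto the translation modes. This holds in $H^1$, hence in the domain $H^3$ of ${\cal L}$, and by interpolation in $H^2$.

The nonlinear remainder ${\cal N}(f)$ in (\ref{scaled}) obeys $\|{\cal N}(f)\|_{H^2}\le C\|f\|_{H^2}^2$ for small $f$. For $q=2$ this holds because $H^2$ is an algebra. For the other powers in (\ref{range}), use Taylor's formula where $|f|<Q/2$ and estimate the terms separately elsewhere. Since $q>1$ and $|\partial Q|+|\partial^2Q|\le CQ$, this bounds ${\cal N}$ and its first two derivatives by $C(|f|^2+|\partial f|^2+|f||\partial^2f|)$. The embedding $H^2\subset L^\infty\cap W^{1,4}$, valid for $D\le3$, gives the estimate. By the standard local theory \cite{Cazenave}, solutions continue as long as their $H^2$ norm is bounded.

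Fix $t_0$ such that $\|e^{t_0{\cal L}}-\Pi_0\|\le\frac14$ in $H^2$, and let $\rho=\|f(0)\|_{H^2}$ be small. Duhamel's formula gives $f(t)=e^{t{\cal L}}f(0)+O(\rho^2)$ on $[0,t_0]$. Write $\Pi_0f(0)=({\bf y}\cdot\nabla Q,0)$, where $|{\bf y}|\le C\rho$. Since $Q+{\bf y}\cdot\nabla Q=Q({\bf x}+{\bf y})+O(\rho^2)$, we obtain
\[
\|\Phi(t_0)-Q({\bf x}+{\bf y})\|_{H^2}\le\tfrac14\rho+C\rho^2\le\tfrac12\rho .
\]
The equation is translation invariant, so the step can be repeated about the shifted soliton. The distances and the shifts are bounded by geometric sequences, and $\Phi$ converges exponentially to a translate of $Q$. This completes the proof of (i).

Finally, the first inequality in (\ref{two}) has a simple physical reading. At large damping the phase follows the amplitude, $v\approx-Bu/(2\Gamma)$, as described in \cite{BAZ}, and the modes $z_{1,2}$ relax at the rate $X/(2\Gamma)$. In the bound on $X$, the term $b\epsilon^2$ is the feedback through the phase locked to the driver. The term $-mZ$ is the tendency to collapse. It vanishes at the critical power, so that arbitrarily weak locking is enough there. Above the critical power the two terms compete, and (\ref{super}) gives a range in which the locking prevails.

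Two limitations should be noted. The explicit bound (\ref{main}) is not sharp: it tends to about $2.66$ as $\beta\to0$, where the threshold computed in \cite{BAZ} is $1.006$. Also, the instability of the cubic 3D soliton at all dampings, reported in \cite{BAZ}, is proved here only for $\beta\le\frac4{15}$; for $\frac4{15}<\beta<1$ it still rests on numerical evidence.

\end{document}
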